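\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\numP}{\#\mathrm{P}}
\newcommand{\ModP}{\mathrm{Mod}_p\mathrm{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Hardness of Noncommutative Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chien, Harsha, Sinclair and Srinivasan proved that the determinant of a matrix
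whose entries are $2\times2$ matrices is as hard to compute as the permanent.
Their proof adapts Valiant's gadgets; a later and simpler proof, by Gentry,
adapts Barrington's theorem. We give a proof that needs neither. It consists of
two observations.
\begin{itemize}
\item {[Summation]} If each row of a scalar matrix $B(x)$ depends on just one
bit of $x$, then $\sum_x\det B(x)$ is the trace of a single determinant, of the
same order, over $2\times2$ matrices.
\item {[Evaluation]} A 3-CNF formula is the ordinary determinant of such a
matrix $B(x)$, with one row per literal.
\end{itemize}
The argument is the same over every field, and it also gives a direct reduction
from the permanent. For completeness we derive the rest of the dichotomy of
Chien et al.\ for algebras over finite fields, without using the
Wedderburn--Malcev decomposition.
\end{abstract}

\section{Introduction}\label{sec:intro}

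The determinant and the permanent of an $N\times N$ matrix $M=(m_{ij})$ are
\[
\det M=\sum_{\sigma\in S_N}\sgn(\sigma)\,m_{1\sigma(1)}\cdots m_{N\sigma(N)},
\qquad
\per M=\sum_{\sigma\in S_N}m_{1\sigma(1)}\cdots m_{N\sigma(N)}.
\]
When the entries commute, the first can be computed with polynomially many ring
operations~\cite{Ber84}, whereas the second is $\numP$-hard already for integer
matrices~\cite{Val79}. Both expressions still make sense when the entries do not
commute, provided we keep the factors in row order. It is now known that this
change makes the determinant hard too.

The first evidence came from Nisan~\cite{Nis91}, who proved an exponential lower
bound for algebraic branching programs computing the determinant over the free
algebra. Chien and Sinclair~\cite{CS07} carried the bound over to concrete
algebras. Arvind and Srinivasan~\cite{AS18} then left restricted models behind by
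reducing the permanent to determinants whose entries are matrices of growing
dimension.

Chien, Harsha, Sinclair and Srinivasan~\cite{CHSS11} brought the dimension down
to two, over fields of characteristic other than $2$. They reweighted Valiant's
variable, clause and XOR gadgets with $2\times2$ matrices so that the unwanted
cycle covers cancel. Together with an algorithm, this gave a dichotomy for
algebras over finite fields of odd characteristic. Bl\"aser~\cite{Bla15}, also
working with gadgets, extended the hardness to all characteristics.

Gentry~\cite{Gen14} found a much simpler route, and his is the simplest earlier
proof that we know of (see~\cite{PS26} for a recent account of the literature).
He expresses the sum of a product program over all its inputs as a determinant.
He then builds, in the manner of Barrington~\cite{Bar89}, a product program over
$2\times2$ matrices that evaluates a formula. In both approaches the
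noncommuting entries are made to carry out logic, and suitable entries have to
be found and checked. This leaves a question:
\begin{quote}
\emph{Must the noncommuting entries compute anything at all for the determinant
to be hard?}
\end{quote}

\subsection{Our results}

We show that they need only add. An ordinary determinant can already evaluate a
formula on one assignment, and a single matrix, the all-ones matrix, is enough to
sum over the assignments. This gives a new proof of the main theorem
of~\cite{CHSS11}.

\begin{theorem}[informal; see Theorem~\ref{thm:main} and
Corollary~\ref{cor:per}]
Over any field $\F$, the number of satisfying assignments of a 3-CNF formula,
and likewise the permanent of a matrix over $\F$, can be read off from one
determinant over $M_2(\F)$.
\end{theorem}

The complete proof for formulas is Lemma~\ref{lem:sum} and the paragraph that
follows it. It uses the trace of a product of rank-one matrices and the value of
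one $3\times3$ scalar determinant. There are no cycle covers to classify, no
signs to repair, no product programs and no group theory.

The other results of~\cite{CHSS11} concern a finite-dimensional algebra $A$ with
radical $R(A)$. They are not needed for the theorem above, but we include short
proofs so that the whole dichotomy is in one place.

\begin{theorem}[informal; see Theorems~\ref{thm:hard} and~\ref{thm:easy}]
Let $A$ be an algebra over a finite field. If $A/R(A)$ is noncommutative, the
determinant over $A$ is hard. If $A/R(A)$ is commutative and $R(A)^d=0$, it can
be computed in time polynomial in the $d$th power of the input size.
\end{theorem}

Our contribution is the proof; the hardness statements are known, with
characteristic $2$ due to Bl\"aser. Several ingredients have precedents.
Chien et al.\ expand a matrix-valued determinant into a sum of scalar
determinants in their \emph{algorithm} for triangular entries, and
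Lemma~\ref{lem:sum} puts an expansion of this kind to the opposite use. Gentry's
matrix, like ours, is supported on the diagonal and one permutation, and he too
separates blocks of rows by a rank-one matrix. Exponential sums of scalar
determinants were shown to be hard, in other settings, by Gurvits~\cite{Gur05}
and Ivanov~\cite{Iva17}. None of these results is assumed below.

\paragraph{Organization of the paper:}
Section~\ref{sec:prelim} fixes notation and states the textbook facts we use.
Section~\ref{sec:lower} contains the hardness proof. Section~\ref{sec:upper}
gives the algorithm for block triangular entries, Section~\ref{sec:general}
treats general algebras, and Section~\ref{sec:disc} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

Algebras are associative, unital and finite-dimensional over a field $\F$. We
write $M_k(\F)$ for the algebra of $k\times k$ matrices. The determinant over an
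algebra is always the row-ordered (Cayley) determinant defined above. Thus, if
the entries of $M$ lie in $M_2(\F)$, then $\det M$ is itself a $2\times2$ matrix
and has a trace. We put
\[
\one=\begin{pmatrix}1\\1\end{pmatrix},\qquad
J=\one\one^{T}=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]

In a 3-CNF formula $\varphi$, every clause has three literals, not necessarily
distinct. We assume that every variable occurs, as we may by adding clauses
$x_k\vee x_k\vee\overline{x_k}$. Let $\#\varphi$ be the number of satisfying
assignments. The Cook--Levin reduction preserves the number of
solutions~\cite{AB09}. Hence computing $\#\varphi$ is $\numP$-hard, and for every
prime $p$, deciding whether $\#\varphi\not\equiv0\pmod p$ is $\ModP$-hard.
Section~\ref{sec:lower} needs nothing more.

Sections~\ref{sec:upper} and~\ref{sec:general} use two further facts, which are
also used in~\cite{CHSS11}.
\begin{itemize}
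\item (Berkowitz~\cite{Ber84}.) An $N\times N$ determinant over a commutative
ring can be computed with $N^{O(1)}$ additions, subtractions and
multiplications, by iterated matrix products.
\item (Wedderburn; see~\cite{Lam91}.) An algebra $A$ has a largest nilpotent
ideal, its \emph{radical} $R(A)$. If $\F$ is finite, then $A/R(A)$ is a direct
product of algebras $M_k(K)$, where each $K$ is a finite extension field of $\F$.
\end{itemize}
The \emph{nilpotency index} of $R(A)$ is the least $d\ge1$ with $R(A)^d=0$. It is
at most $\dim A$.

\section{The lower bound for $2\times2$ matrices}\label{sec:lower}

We briefly recall Gentry's reduction for comparison, and then give ours, which
does not depend on it.

\subsection{Gentry's lower bound}

A product program is a sequence of instructions, each of which reads one input
bit and selects one of two matrices. Its value is the product of the selected
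matrices. Gentry's proof has three steps (see~\cite{Gen14}, and the summary
in~\cite[Section~5]{ER14}). First, the instructions that read a given variable
are linked in a cycle, with a sign depending on its length, so that a
determinant sums the program over all inputs. Second, a Barrington-type
construction with noncommuting invertible matrices gives a program of length
$2^w+2^{w-1}-2$ for a clause of $w$ literals. Third, a rank-one projection turns
the value of each clause program into its truth value and joins the clauses.

So in that proof the permutation $\sigma$ chooses the assignment, and matrix
multiplication tests the clauses. We exchange these two jobs. Matrix
multiplication will choose the assignment, since it sums over its inner indices
anyway. The sum over $\sigma$ will test the clauses, as it already can over a
field. After the exchange there is no program left to construct.

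\subsection{Our construction}

\begin{theorem}\label{thm:main}
Let $\F$ be any field. Given a 3-CNF formula $\varphi$ with $m$ clauses, one can
construct in polynomial time a $3m\times3m$ matrix $M$ over $M_2(\F)$ such that
\[
\tr(\det M)=\#\varphi\quad\text{in }\F .
\]
Consequently, computing the determinant over $M_2(\F)$ is $\numP$-hard if $\F$
has characteristic $0$, and $\ModP$-hard if $\F$ has characteristic $p>0$.
\end{theorem}

Call a family of $N\times N$ scalar matrices $B(x)$, $x\in\{0,1\}^n$,
\emph{row-local} if each row is assigned to one variable $x_k$ and depends on
that variable alone, and each variable is assigned at least one row. For a row
$i$ assigned to $x_k$, we write its entries as $b_{ij}(x_k)$. Permuting the rows
and the columns in the same way does not change $\det B(x)$. We may therefore
\emph{sort} the family, so that the rows of $x_1$ come first, then those of
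$x_2$, and so on.

A first attempt at summing $\det B(x)$ is to use the entries
$\diag(b_{ij}(0),b_{ij}(1))$. These commute, and they capture only the two
constant assignments. To let the bit be chosen afresh for each variable, we
insert $J$ after that variable's rows.

\begin{lemma}\label{lem:sum}
Let $B(x)$ be a sorted row-local family, and define $M$ over $M_2(\F)$ by
\[
m_{ij}=
\begin{cases}
\diag\bigl(b_{ij}(0),b_{ij}(1)\bigr)\,J
  &\text{if $i$ is the last row of its variable,}\\
\diag\bigl(b_{ij}(0),b_{ij}(1)\bigr)&\text{otherwise.}
\end{cases}
\]
Then $\tr(\det M)=\sum_{x\in\{0,1\}^n}\det B(x)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in S_N$. For $c\in\{0,1\}$, let $u_k(c)$ be the product of
$b_{i\sigma(i)}(c)$ over the rows $i$ of $x_k$, and view $u_k$ as a column
vector. These rows contribute $\diag(u_k(0),u_k(1))\,J=u_k\one^T$ to the product
$m_{1\sigma(1)}\cdots m_{N\sigma(N)}$. The trace of that product is therefore
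\[
\tr\bigl(u_1\one^T\cdots u_n\one^T\bigr)
=\prod_{k=1}^n\one^Tu_k
=\prod_{k=1}^n\bigl(u_k(0)+u_k(1)\bigr)
=\sum_{x\in\{0,1\}^n}\ \prod_{i=1}^N B(x)_{i\sigma(i)} .
\]
Multiply by $\sgn(\sigma)$ and sum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a clause $\ell_1\vee\ell_2\vee\ell_3$, let $y_s=y_s(x)$ be $1$ if $\ell_s$
is false and $0$ if it is true. Then
\begin{equation}\label{eq:clause}
\det\begin{pmatrix}1&-y_1&0\\0&1&-y_2\\-y_3&0&1\end{pmatrix}=1-y_1y_2y_3
\end{equation}
is the truth value of the clause, and row $s$ depends only on the variable of
$\ell_s$. Let $B(x)$ be block diagonal, with one such block per clause. It is
row-local, and $\det B(x)$ is $1$ if $x$ satisfies $\varphi$ and $0$ otherwise.
Sort it and apply Lemma~\ref{lem:sum}.
\end{proof}

This completes the hardness proof. The following example shows what the matrix
looks like.

\begin{example}
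Let $\varphi=(x_1\vee x_2\vee x_3)\wedge
(\overline{x_1}\vee\overline{x_2}\vee\overline{x_3})$, and put $P=\diag(1,0)$ and
$Q=\diag(0,1)$. With the rows in the order
$x_1,\overline{x_1},x_2,\overline{x_2},x_3,\overline{x_3}$,
\[
M=\begin{pmatrix}
I&0&-P&0&0&0\\
0&J&0&-QJ&0&0\\
0&0&I&0&-P&0\\
0&0&0&J&0&-QJ\\
-P&0&0&0&I&0\\
0&-QJ&0&0&0&J
\end{pmatrix}.
\]
Here $\det M=J^3-(PJ)^3-(QJ)^3+(PQJ)^3$, whose trace is $8-1-1+0=6=\#\varphi$.
\end{example}

The lemma also reduces the permanent to the determinant directly, for arbitrary
field entries. We use a form of Ryser's inclusion--exclusion
formula~\cite{Rys63}.

\begin{corollary}\label{cor:per}
Given an $n\times n$ matrix $W=(w_{ij})$ over any field $\F$, one can construct
with $n^{O(1)}$ field operations a matrix $M$ of order $n^2+n$ over $M_2(\F)$
such that $\tr(\det M)=\per W$.
\end{corollary}

\begin{proof}
For $i\in[n]$, let $B_i(x)$ be the $n\times n$ identity matrix with $w_{ij}x_j$
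added to every entry of row $j$, for each $j$. This is a rank-one update, so
$\det B_i(x)=1+\sum_jw_{ij}x_j$. Let $B_0(x)=\diag(2x_1-1,\dots,2x_n-1)$. The
block diagonal matrix with blocks $B_0,\dots,B_n$ is row-local, and
Lemma~\ref{lem:sum} gives $M$ with
\[
\tr(\det M)=\sum_{x\in\{0,1\}^n}\ \prod_{j=1}^n(2x_j-1)\cdot
\prod_{i=1}^n\Bigl(1+\sum_{j=1}^nw_{ij}x_j\Bigr).
\]
Expand the last product. A monomial that omits some $x_j$ cancels in the sum over
$x_j$. As the degree is at most $n$, only $x_1\cdots x_n$ survives, and it
contributes its coefficient, which is $\per W$.
\end{proof}

\section{Computing the determinant over block triangular matrices}
\label{sec:upper}

We turn to the easy side of the dichotomy. The expansion and the use of tensor
products in the next proof are those of~\cite[Theorem~5.5]{CHSS11}. We state the
result for matrices, a form that will let us skip the structure theory used there.

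\begin{theorem}\label{thm:block}
Let $M$ be an $N\times N$ matrix over $M_D(\F)$. Suppose its entries are block
upper triangular with respect to one given partition into at most $d$ blocks, and
that their block diagonal parts commute with one another. Then $\det M$ can be
computed with $(ND)^{O(d)}$ field operations. If $\F$ is finite or $\Q$, the time
is $L^{O(d)}$, where $L$ is the input size.
\end{theorem}

With blocks of size one, this covers entries that are $d\times d$ upper
triangular matrices.

\begin{proof}
Write $m_{ij}=b_{ij}+r_{ij}$, with $b_{ij}$ block diagonal and $r_{ij}$ strictly
block upper triangular, and expand $\det M$. A product containing $d$ or more
factors $r_{ij}$ vanishes. Group the remaining terms by the positions
$(i_1,j_1),\dots,(i_t,j_t)$ of those factors, where $t<d$ and $i_1<\dots<i_t$.
There are at most $(N^2+1)^{d-1}$ groups. Put $i_0=0$ and $i_{t+1}=N+1$. The sum
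of one group is
\begin{equation}\label{eq:group}
\sum_{\sigma}\sgn(\sigma)\,
c_0(\sigma)\,r_{i_1j_1}\,c_1(\sigma)\cdots r_{i_tj_t}\,c_t(\sigma),
\qquad
c_s(\sigma)=\prod_{i_s<i<i_{s+1}}b_{i\sigma(i)},
\end{equation}
where $\sigma$ ranges over the permutations with $\sigma(i_s)=j_s$ for
$1\le s\le t$.

Define $M'$ over $M_D(\F)^{\otimes(t+1)}=M_{D^{t+1}}(\F)$ as follows. For
$i_s<i<i_{s+1}$, the entry $m'_{ij}$ has $b_{ij}$ in tensor factor $s$ and the
identity in the other factors. For $1\le s\le t$, row $i_s$ has the identity in
column $j_s$ and zeros elsewhere. The entries of $M'$ commute, so Berkowitz's
algorithm computes
\[
\det M'=\sum_\sigma\sgn(\sigma)\,c_0(\sigma)\otimes\dots\otimes c_t(\sigma)
\]
with $(ND)^{O(d)}$ field operations. The linear map
$c_0\otimes\dots\otimes c_t\mapsto c_0r_{i_1j_1}c_1\cdots r_{i_tj_t}c_t$ sends
this to~\eqref{eq:group}, and can be applied within the same bound. Over $\Q$, we
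first clear denominators. The algorithm then forms only iterated products and
sums of integer matrices, so all bit lengths are $L^{O(d)}$.
\end{proof}

\section{The determinant over general algebras}\label{sec:general}

Both results in this section rest on the fact that an algebra homomorphism,
applied to every entry, commutes with the determinant. Hardness comes first.

\begin{theorem}\label{thm:hard}
Let $A$ be a fixed algebra over a finite field $\F$ of characteristic $p$. If
$A/R(A)$ is noncommutative, then computing the determinant over $A$ is
$\ModP$-hard.
\end{theorem}

\begin{proof}
Some factor $M_k(K)$ of $A/R(A)$ has $k\ge2$, so there is a surjective
homomorphism $h\colon A\to M_k(K)$. Place $M_2(\F)$ in the top left corner of
$M_k(K)$, padding with zeros; this preserves sums, products and traces. Fix a
preimage under $h$ for each of its finitely many elements. Replacing the entries
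of the matrix in Theorem~\ref{thm:main} by their preimages gives a matrix
$\widetilde M$ over $A$ with $\tr h(\det\widetilde M)=\#\varphi$ in $K$.
\end{proof}

\subsection{The upper bound}

Here the algebra may be part of the input, given by the multiplication table of
a basis $a_1,\dots,a_D$. The algorithm in~\cite{CHSS11} starts by computing the
radical and a Wedderburn--Malcev complement to it. We use instead the commutator
ideal, which Bl\"aser~\cite{Bla15} also studies in this context, and which
Gaussian elimination finds.

\begin{theorem}\label{thm:easy}
There is a deterministic algorithm that, given an algebra $A$ of dimension $D$
with $A/R(A)$ commutative and an $N\times N$ matrix $M$ over $A$, computes
$\det M$ with $(ND)^{O(d)}$ field operations, where $d$ is the nilpotency index
of $R(A)$. If $\F$ is finite or $\Q$, the time is $L^{O(d)}$, where $L$ is the
input size.
\end{theorem}

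\begin{proof}
Let $C$ be the ideal generated by all commutators $ab-ba$. Since $A/R(A)$ is
commutative, $C\subseteq R(A)$, and so $C^d=0$. The $D^4$ elements
$a_i(a_ja_k-a_ka_j)a_l$ span $C$, and their $s$-fold products span $C^s$. List
these products for $s=1,2,\dots$ until all are zero. From them and
$a_1,\dots,a_D$, select a basis of $A$ adapted to the chain
\[
0=C^d\subseteq\dots\subseteq C\subseteq C^0=A .
\]
This takes $D^{O(d)}$ field operations. Over $\Q$, the selected elements have bit
length $L^{O(1)}$, because $d\le D\le L$.

Represent each $a\in A$ by the matrix of $v\mapsto av$ in this basis. This is an
injective homomorphism, so it suffices to compute the determinant in this
representation. The matrices are block upper triangular with at most $d$ blocks,
and the diagonal blocks give the action on the quotients $C^s/C^{s+1}$.
Commutators act as zero on these quotients, so the block diagonal parts commute.
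Now apply Theorem~\ref{thm:block}.
\end{proof}

For a fixed algebra $d$ is a constant, and the two theorems combine as follows.

\begin{corollary}
Fix an algebra $A$ over a finite field of characteristic $p$. The determinant
over $A$ is computable in polynomial time when $A/R(A)$ is commutative, and is
$\ModP$-hard when it is not.
\end{corollary}

\section{Discussion}\label{sec:disc}

The reduction is not tied to three literals or to fields. For a clause of $w$
literals, the $w\times w$ analogue of~\eqref{eq:clause} has determinant
$1-y_1\cdots y_w$. Any CNF formula without empty clauses thus needs one row per
occurrence of a literal. Since we never divide, the identities of
Section~\ref{sec:lower} hold over every commutative ring.

The proof also suggests why triangular entries are easy and full $2\times2$
entries are hard. In either case, an entry of $\det M$ is a sum of scalar
determinants, one for each sequence of inner indices in the matrix product. With
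triangular entries the index can only increase, and there are polynomially many
sequences. With $J$ available the index can move in both directions, and the
sequences range over all Boolean assignments.

Our argument does use a rank-one element, so it does not apply as it stands to
division algebras such as the rational quaternions. Those lie outside the
hardness theorems of~\cite{CHSS11} and are covered by Bl\"aser~\cite{Bla15}.

\end{document}
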